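\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\f}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\G}{\Gamma}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\ld}{\underline{d}}
\newcommand{\ud}{\overline{d}}

\begin{document}

\title[Contractive projections without smoothness]{Contractive projections in Orlicz sequence spaces without smoothness assumptions}
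\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all contractive projections of rank at least four in real separable Orlicz sequence spaces, for both the Luxemburg and the Orlicz norm. They are all averaging projections if and only if the Orlicz function $M$ is not a multiple of $t^2$ near zero. Randrianantoanina suggested that this condition should suffice in every rank. We prove that it does in complex spaces, and that in real spaces it does not in ranks two and three. We also give a sufficient condition valid in all ranks. For twice differentiable $M$ it asks only that $M''(t)\ne M''(0)$ for $t>0$.
\end{abstract}

\maketitle

\section{Introduction}

Projections of norm one, or contractive projections, play in a general Banach space the part that orthogonal projections play in Hilbert space. To describe them and their ranges, the 1-complemented subspaces, is a basic problem of the isometric theory. Its history can be found in the survey \cite{survey}.

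In $\ell_p$, $1\le p<\infty$, $p\ne2$, a subspace is 1-complemented exactly when it is spanned by disjoint vectors (see \cite{Ando,D} and \cite[Theorem~2.a.4]{LT1}). In an Orlicz sequence space $\ell_M$ the isomorphic type of a 1-complemented subspace can vary widely, as Lindberg \cite{L73} showed. His subspaces, however, are still spanned by disjoint vectors and are ranges of averaging projections. One therefore asks for which $M$ all contractive projections are averaging. This fails when $M$ is \emph{quadratic near zero}, that is, when $M(t)/t^2$ is constant on some interval $(0,a)$ \cite{complex,real}.

In complex spaces, Randrianantoanina \cite{complex} used the work of Kalton and Wood \cite{KW} to show that the only obstruction is a 1-complemented isometric copy of $\ell_2^2$. In real spaces she treated subspaces of finite codimension which contain a basis vector \cite{real}. Jamison, Kami\'nska and Lewicki \cite{JKL} treated subspaces of finite codimension in Musielak--Orlicz spaces under a smoothness condition. For arbitrary subspaces of real Orlicz spaces, the best result known to us is the following.

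\begin{theorem}[{\cite[Theorem~4.3]{R}}]\label{old}
Let $M$ satisfy condition $\Delta_{2+}$ near zero. Suppose that either $M\in AC^2$, $M''(0)=0$ and $M''>0$ on $(0,\infty)$, or $M\in AC^1$, $M''$ is continuous on $(0,\infty)$ and $\lim_{t\to0}M''(t)=\infty$. Then all contractive projections on the real space $\ell_M$ with the Luxemburg norm are averaging.
\end{theorem}

Here $\Delta_{2+}$ and $AC^k$ are growth and smoothness conditions which we shall not need. There is a dual statement for the Orlicz norm \cite[Corollary~4.4]{R}, and the method was extended to other smooth spaces in \cite{LRG}. In \cite[Remark~4.5]{R} it is suggested that smoothness is superfluous. It is also suggested there that a real or complex $\ell_M$ has a 1-complemented copy of $\ell_2^2$ not spanned by disjoint vectors only when $M$ is quadratic near zero.

In this paper we determine how far these suggestions are correct. All results in the first three items below hold for both norms.
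\begin{itemize}
\item For every Orlicz function we give a necessary and sufficient condition for a real projection of rank at least four to be contractive (Theorem~\ref{main}). If $M$ is not quadratic near zero, all contractive projections of such rank are averaging.
\item All contractive projections, of any rank, are averaging if the slope of $M'$ at zero is strictly smaller, or strictly larger, than its slope at every other point (Theorem~\ref{slope}). This contains Theorem~\ref{old} and its dual, and requires no differentiability.
\item In complex spaces the suggested condition is the right one in all ranks (Theorem~\ref{cx}).
\item In real spaces it is not, and the number four is best possible (Theorem~\ref{ex}). In rank two there is a polynomial counterexample with Euclidean range, and there are counterexamples with any prescribed behavior at zero. In rank three there is a counterexample with $M''=\cosh(4M-1)$ near zero. Among smooth functions, all counterexamples of rank three satisfy an equation of this form (Proposition~\ref{three}).
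\end{itemize}

Differentiation of norming functionals is a classical tool in this subject; see the account in \cite{LRG}. We apply it through the Frobenius condition $\omega\cdot\curl\omega=0$, which holds for a vector field normal to a family of surfaces. This condition involves three coordinates. A fourth dimension absorbs the constraint $\|x\|=1$, much as the basis vector does in \cite{real}. Minty's parametrization \cite{Minty} of the graph of $M'$ makes the argument work for arbitrary convex $M$.

For unexplained terminology see \cite{KR,LT1}, and for subdifferentials see \cite{Rock}.

\section{Preliminary definitions}

Scalars are real except in Theorem~\ref{cx}.

\begin{defn}
An \emph{Orlicz function} is an even convex function $M:\R\to[0,\infty)$ which vanishes only at $0$ and satisfies $\lim_{t\to0}M(t)/t=0$ and $\lim_{t\to\infty}M(t)/t=\infty$. Its \emph{complementary function} is $M^*(s)=\sup_t(st-M(t))$.
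\end{defn}

The function $M^*$ is again an Orlicz function. We do not require $M(1)=1$, since replacing $M(t)$ by $M(at)$ only multiplies the norms below by $a$. Young's inequality $ts\le M(t)+M^*(s)$ is an equality exactly on the curve
$$\G_M=\{(t,s): s\in\partial M(t)\},$$
where $\partial M(t)$ is the interval between the one-sided derivatives of $M$ at $t$. On this curve $\sgn s=\sgn t$. Interchanging the coordinates turns $\G_M$ into $\G_{M^*}$.

Each line $t+s=r$ meets $\G_M$ in one point $(\al(r),\be(r))$. This is the \emph{Minty parametrization} of $\G_M$. The functions $\al,\be$ are odd, nondecreasing and 1-Lipschitz, and they vanish only at $0$.

\begin{defn}
Let $T_M\in[0,\infty]$ be the supremum of those $a\ge0$ for which $M(t)/t^2$ is constant on $(0,a)$, and let $\vartheta_M=M(T_M)\in[0,\infty]$.
\end{defn}

Thus $M$ is quadratic near zero if and only if $\vartheta_M>0$. If $M(t)=ct^2/2$ on $[0,a]$, then $M^*(s)=s^2/(2c)$ on $[0,ca]$. Hence $\vartheta_{M^*}=\vartheta_M$.

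\begin{defn}
For $\gamma\in\G_M$ let $\ld(\gamma),\ud(\gamma)\in[0,\infty]$ be the lower and the upper limit of the slope of the chord from $\gamma$ to $\gamma'$, as $\gamma'\to\gamma$ along $\G_M$.
\end{defn}

Put $\rho_M(x)=\sum_iM(x_i)$. The space $\ell_M$ consists of the sequences $x$ with $\rho_M(\la x)<\infty$ for some $\la>0$, and $h_M$ consists of those for which this holds for all $\la>0$. The unit vectors $e_i$ form a 1-unconditional basis of $h_M$. If $M$ satisfies the $\Delta_2$ condition near zero, as it does in Theorem~\ref{old}, then $h_M=\ell_M$. The \emph{Luxemburg norm} and the \emph{Orlicz norm} are
$$\|x\|_M=\inf\{\la>0:\rho_M(x/\la)\le1\},\qquad
\|x\|_M^O=\sup\Big\{\sum_ix_iy_i:\rho_{M^*}(y)\le1\Big\}.$$
We use two standard facts \cite{Chen,KR}. The dual of $h_M$ with either norm is $\ell_{M^*}$ with the other norm. For $x\ne0$,
\begin{equation}\label{amemiya}
\|x\|_M^O=\min_{\la>0}\frac{1+\rho_M(\la x)}{\la}.
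\end{equation}

A projection $P$ is \emph{averaging} if $Px=\sum_ju_j^*(x)u_j$, where the vectors $u_j$ are mutually disjoint and $u_j^*(u_k)=\delta_{jk}$.

\section{Tools}

Throughout, $X$ denotes $h_M$ with one of the two norms. We say that $f\in X^*$ \emph{norms} $x\in X$ if $f(x)=\|f\|\,\|x\|>0$. We first recall the well-known form of such functionals.

\begin{lem}\label{norming}
Let $\|x\|=\|f\|=f(x)=1$. For the Luxemburg norm, $\rho_M(x)=1$ and there is $\la>0$ with $(x_i,\la f_i)\in\G_M$ for all $i$. For the Orlicz norm, $\rho_{M^*}(f)=1$ and there is $\la>0$ with $(\la x_i,f_i)\in\G_M$ for all $i$. In both cases $\sgn f_i=\sgn x_i$.
\end{lem}

\begin{proof}
In the first case \eqref{amemiya} gives $\la>0$ with $\la=1+\rho_{M^*}(\la f)$. Then
$$\la=\sum_ix_i\,\la f_i\le\rho_M(x)+\rho_{M^*}(\la f)\le\la .$$
So $\rho_M(x)=1$, and Young's inequality is an equality in each coordinate. In the second case interchange $x$ and $f$.
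\end{proof}

For the rest of this section $P$ is a contractive projection on $X$. We write
$$Y=PX,\quad Z=P^*X^*,\quad p_j=Pe_j,\quad q_i=P^*e_i^*,\quad P_{ij}=e_i^*(Pe_j).$$
Then $q_i(y)=y_i$ for $y\in Y$, and $z(p_j)=z_j$ for $z\in Z$. In particular $q_i(p_j)=P_{ij}$. By the Hahn--Banach theorem and composition with $P$, every functional on a subspace of $Y$ extends to an element of $Z$ of the same norm.

\begin{lem}\label{indep}
For a finite set $I\subset\N$ the following are equivalent:
\begin{itemize}
\item[(a)] $(q_i)_{i\in I}$ is linearly independent;
\item[(b)] $(p_i)_{i\in I}$ is linearly independent;
\item[(c)] the matrix $(P_{ij})_{i,j\in I}$ is invertible.
\end{itemize}
Moreover, $P_{ii}>0$ whenever $p_i\ne0$.
\end{lem}

\begin{proof}
Assume (a), and let $\sum_I\xi_jp_j=0$ with $\xi\ne0$. Choose $y\in Y$ which equals $\xi$ on $I$, and $z\in Z$ norming $y$. By Lemma~\ref{norming}, $0<\sum_I\xi_jz_j=z(\sum_I\xi_jp_j)=0$. This contradiction proves (b).

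Assume (b), and let $\xi\ne0$ be in the kernel of the matrix. Then $y=\sum_I\xi_jp_j$ is nonzero and vanishes on $I$. If $z\in Z$ norms $y$, then $z$ also vanishes on $I$. So $z(y)=\sum_I\xi_jz_j=0$, which is impossible. This proves (c), and (c) clearly implies (a).

Finally, if $z\in Z$ norms $p_i$, then $z_i=z(p_i)>0$. Hence the $i$-th coordinate $P_{ii}$ of $p_i$ is positive.
\end{proof}

We call a set $I$ as in the lemma \emph{independent}. If $P_{ii}=0$, then the $i$-th row and column of $P$ vanish. The other indices fall into classes: $i$ and $j$ are \emph{parallel} if $p_i,p_j$ are proportional, or equivalently if $q_i,q_j$ are. The submatrix of $P$ on one class has rank one and no zero entries. Consequently,
\begin{equation}\label{crit}
\text{if $P_{ij}=0$ for all independent pairs $\{i,j\}$, then $P$ is averaging.}
\end{equation}

To treat the two norms together we put
\begin{equation}\label{NQ}
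(N,Q,W)=\begin{cases}(M,P,Y)&\text{for the Luxemburg norm,}\\(M^*,P^*,Z)&\text{for the Orlicz norm.}\end{cases}
\end{equation}
So $W$ is the range of $Q$ and carries the norm $\|\cdot\|_N$. The matrix $(Q_{ij})$ is $(P_{ij})$ or its transpose.

Let $V\subset Y$ be finite dimensional. For the Luxemburg norm put $E=V$, $\ell_i=q_i|_V$ and $a_i=p_i$. For the Orlicz norm put $E=V^*$, $\ell_i=p_i$ and $a_i=q_i|_V$. Here $i$ runs over the indices with $p_i\in V$. In both cases $\ell_i\in E^*$, $a_i\in E$ and $\ell_i(a_j)=Q_{ij}$.

\begin{lem}\label{finite}
If $x\in E$ has norm one and $f\in E^*$ norms $x$, then there is $\la>0$ such that $\la f(a_i)\in\partial N(\ell_i(x))$ for all $i$ with $p_i\in V$.
\end{lem}

\begin{proof}
One of $x,f$ is a vector $y\in V$. The other is a functional on $V$, which we extend to $z\in Z$ with the same norm. Then $z$ norms $y$. The numbers $\ell_i(x),f(a_i)$ are $y_i,z_i$ in the first case and $z_i,y_i$ in the second. Apply Lemma~\ref{norming}.
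\end{proof}

The next proposition is our main tool. Let $\al,\be$ be the Minty parametrization of $\G_N$. For $r\in\R^3$ we write $\al(r)$ and $\be(r)$ for the vectors obtained coordinatewise.

\begin{prop}\label{frob}
Suppose that $P$ has rank at least four and that $\{1,2,3\}$ is independent. Let $C$ be the inverse of $(Q_{ij})_{i,j\le3}$, and let
$$D=\{(w_1,w_2,w_3):w\in W,\ \|w\|<1\},$$
an open neighborhood of $0$ in $\R^3$. For cyclic permutations $(i,j,k)$ of $(1,2,3)$ put
$$\Omega_{ij}(r)=C_{ij}\be'(r_i)\al'(r_j)-C_{ji}\al'(r_i)\be'(r_j),\qquad v_k(r)=\al'(r_k)\,\Omega_{ij}(r).$$
Then
\begin{equation}\label{F}
\be(r)\cdot Cv(r)=0\quad\text{for almost every $r$ with }\al(r)\in D.
\end{equation}
\end{prop}

\begin{proof}
Fix $w\in W$ with $\|w\|<1$. Choose a four-dimensional $V\subset Y$ containing $p_1,p_2,p_3$, and containing $w$ in the Luxemburg case. Let $D_E$ be the image of the open unit ball of $E$ under $(\ell_1,\ell_2,\ell_3)$. It is an open convex set containing $(w_1,w_2,w_3)$. Countably many such sets cover $D$, so it suffices to prove \eqref{F} on $U=\al^{-1}(D_E)$.

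Put $b_j=\sum_iC_{ij}a_i$, so that $\ell_i(b_j)=\delta_{ij}$. Let $u$ span the common kernel of $\ell_1,\ell_2,\ell_3$. The function
$$\f(s)=-\max\Big\{t:\Big\|tu+\sum_js_jb_j\Big\|\le1\Big\}$$
is finite and convex on $D_E$. Put $B(s)=\partial N(s_1)\times\partial N(s_2)\times\partial N(s_3)$.

Let $g\in\partial\f(s)$. The functional $f(tu+\sum s_j'b_j)=t+g\cdot s'$ attains its maximum over the unit ball of $E$ at the unit vector $-\f(s)u+\sum s_jb_j$. Since $g_j=f(b_j)=\sum_iC_{ij}f(a_i)$, Lemma~\ref{finite} gives
\begin{equation}\label{sub}
\la g=C^{T}\zeta\quad\text{for some $\la>0$ and }\zeta\in B(s).
\end{equation}
In particular $g\ne0$ if $s\ne0$.

Conversely, we claim that for $s\ne0$ and every $\zeta\in B(s)$, some positive multiple of $C^T\zeta$ lies in $\partial\f(s)$. As $\partial\f(s)$ is convex, we may assume that $\zeta$ is a vertex of the box $B(s)$. Let $s^n\to s$ in such a way that the $j$-th coordinate approaches strictly from the right if $\zeta_j$ is the right endpoint of $\partial N(s_j)$, and strictly from the left otherwise. Choose $g^n\in\partial\f(s^n)$, and $\zeta^n\in B(s^n)$ as in \eqref{sub}. Then $\zeta^n\to\zeta$, and along a subsequence $g^n\to g\in\partial\f(s)$. Both $g$ and $C^T\zeta$ are nonzero, so they have the same direction. This proves the claim.

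The function $\Phi(r)=\f(\al(r))$ is locally Lipschitz on $U$. Let $r\ne0$ be a point at which $\Phi$ and $\al$ are differentiable. By the claim, $g=\mu C^T\be(r)\in\partial\f(\al(r))$ for some $\mu>0$. The function $r'\mapsto\Phi(r')-g\cdot\al(r')$ then has a minimum at $r$. Therefore, almost everywhere on $U$,
\begin{equation}\label{par}
\nabla\Phi=\mu\,\omega\ \text{ with }\mu=\mu(r)>0,\qquad\text{where }\ \omega_j(r)=\al'(r_j)\sum_iC_{ij}\be(r_i).
\end{equation}

For $i\ne j$ the distributional derivative $\partial_i\omega_j$ is the bounded function $C_{ij}\be'(r_i)\al'(r_j)$. Hence $\curl\omega=(\Omega_{23},\Omega_{31},\Omega_{12})$ is bounded. For $\eta\in C_c^\infty(U)$ we have
$$\int\eta\,\nabla\Phi\cdot\curl\omega=\int\omega\cdot(\nabla\eta\times\nabla\Phi).$$
Indeed, with a mollification of $\Phi$ in place of $\Phi$ this is the definition of the distributional curl, and the mollified gradients converge in $L^1_{\rm loc}$. The right side is zero by \eqref{par}. So $\nabla\Phi\cdot\curl\omega=0$, and hence $\omega\cdot\curl\omega=0$, almost everywhere. Since $\omega\cdot\curl\omega=C^T\be(r)\cdot v(r)$, this is \eqref{F}.
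\end{proof}

\section{Main results}

We begin with projections of rank at least four. For $\s\subset\N$ we denote by $Q_\s$ the matrix $(Q_{ij})_{i,j\in\s}$.

\begin{theorem}\label{main}
Let $M$ be an Orlicz function, and let $X$ be the real space $h_M$ with either the Luxemburg or the Orlicz norm. Let $P$ be a bounded projection on $X$ of rank at least four, possibly infinite, and define $N$ and $Q$ by \eqref{NQ}. Then $P$ is contractive if and only if there is a family of disjoint sets $\s\subset\N$ such that $P_{ij}=0$ unless $i,j$ lie in the same $\s$, and each $\s$ is of one of the following two types.
\begin{itemize}
\item[(A)] $Q_\s$ has rank one. Its range is spanned by a vector $w$ with support $\s$ such that $\rho_N(w)=1$ and
$$N(tw_i)=P_{ii}\,\rho_N(tw)\qquad(i\in\s,\ 0\le t\le1).$$
\item[(B)] $\vartheta_M>0$, the matrix $Q_\s$ is symmetric, and $P_{ii}\le\vartheta_M$ for all $i\in\s$.
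\end{itemize}
\end{theorem}

\begin{proof}
In Steps 1--4 we assume that $P$ is contractive. We relabel indices freely.

\emph{Step 1. If $\{1,2\}$ is independent, then $P_{12}=P_{21}$, and this number is $0$ unless $\vartheta_M>0$.}

Extend the pair to an independent set $\{1,2,3\}$ and apply Proposition~\ref{frob}. The identity \eqref{F} holds almost everywhere on a cube $(-\delta,\delta)^3$. The function $v$ is even in each variable, while $\be$ is odd. Replacing $r_i$ by $-r_i$ and subtracting, we get $\be(r_i)(Cv)_i=0$ for each $i$. Hence $v=0$ almost everywhere on the cube.

Since $\al'\ne0$ on a subset of $(-\delta,\delta)$ of positive measure, each $\Omega_{ij}$ vanishes almost everywhere on $(-\delta,\delta)^2$. Integrating in both variables gives
\begin{equation}\label{sym}
C_{ij}\,\be(r)\al(r')=C_{ji}\,\al(r)\be(r')\qquad(|r|,|r'|<\delta,\ i\ne j).
\end{equation}
Taking $r=r'\ne0$ shows that $C$ is symmetric, and so is its inverse. If $P_{12}\ne0$, then $C$ is not diagonal, and \eqref{sym} shows that $\be/\al$ is constant on $(0,\delta)$. Then $N$ is quadratic near zero, so $\vartheta_M=\vartheta_N>0$.

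\emph{Step 2. The decomposition.}

Consider the graph on $\{i:P_{ii}\ne0\}$ in which $i,j$ are neighbors if $P_{ij}\ne0$. By Step 1 this relation is symmetric. Take for the sets $\s$ the connected components. Each is a union of parallel classes. We show in Step 4 that a component consisting of one class is of type (A).

Let $\s$ contain more than one class. Parallel indices have the same neighbors, so every $i\in\s$ has a neighbor $j$ not parallel to it. By Step 1, $\vartheta_M>0$. Let $i'$ be parallel to $i$, say $q_{i'}=\kappa q_i$ and $p_{i'}=\kappa'p_i$. Then
$$\kappa P_{ij}=P_{i'j}=P_{ji'}=\kappa'P_{ji}=\kappa'P_{ij}.$$
So $\kappa=\kappa'$ and $P_{i'i}=P_{ii'}$. Thus $Q_\s$ is symmetric.

\emph{Step 3. Such a component satisfies $P_{ii}\le\vartheta_M$.}

We may assume that $T=T_N$ is finite. Write $N(t)=ct^2/2$ on $[0,T]$, and let $W_\s$ be the space of elements of $W$ supported in $\s$. We claim that
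\begin{equation}\label{sup}
\|w\|_\infty\le T\|w\|\qquad(w\in W_\s).
\end{equation}
Otherwise \eqref{sup} fails on a nonempty open subset of $W_\s$. By Baire's theorem it fails at some $w$ such that $|w_i|\ne|w_j|$ for all nonparallel $i,j\in\s$. After scaling, $w_1=\|w\|_\infty=T$ and $\|w\|<1$. Let $2$ be a neighbor of $1$ not parallel to it, and choose an index $3$ so that $\{1,2,3\}$ is independent. Then $|w_2|,|w_3|<T$. So $D$ contains a box $(T-\e,T+\e)\times J_2\times J_3$, where $J_2,J_3\subset(-T,T)$ are open intervals.

Let $\al(r)$ lie in this box. For $k=2,3$ we have $\al(r_k)=r_k/(1+c)$ and $\be(r_k)=c\al(r_k)$. As $C$ is symmetric,
$$v(r)=\frac{\be'(r_1)-c\al'(r_1)}{(1+c)^2}\,\xi,\qquad\xi=(0,-C_{13},C_{12}).$$
We have $\xi\ne0$ because $Q_{12}\ne0$. So $C\xi\ne0$, while $(C\xi)_1=0$. Hence $\be(r)\cdot C\xi$ is a nonzero linear form in $(r_2,r_3)$. By \eqref{F}, $\be'=c\al'$ almost everywhere on the interval $\al^{-1}((T-\e,T+\e))$. Since $\be=c\al$ on an initial part of this interval, the same holds on all of it. This contradicts the definition of $T$ and proves \eqref{sup}.

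For a unit vector $w\in W_\s$ we now have $1=\rho_N(w)=\frac c2\|w\|_2^2$. Hence $\|w\|_\infty^2\le\vartheta_M\|w\|_2^2$ on $W_\s$. The $i$-th column $w$ of $Q_\s$ satisfies $w_i=\|w\|_2^2=P_{ii}$. Therefore $P_{ii}\le\vartheta_M$.

\emph{Step 4. A component $\s$ consisting of one class is of type {\rm(A)}.}

Write $Q_{ij}=w_i\tilde w_j$ for $i,j\in\s$, where $w\in W$ has support $\s$ and $\|w\|=1$. Since $Q^2=Q$, we have $\sum_\s P_{ii}=1$. Fix $k\in\s$. In the Orlicz case $w$ norms one of $\pm p_k$, because the restriction to $\s$ of any $y\in Y$ is a multiple of $p_k$. So in both cases $\rho_N(w)=1$ by Lemma~\ref{norming}.

Let $V\subset Y$ be a two-dimensional space containing $p_k$. For $i\in\s$ the functional $\ell_i$ is proportional to $\ell_k$, and $a_i=\tilde w_ia$ for a fixed $a\in E$. Let $0<t<1$. Starting from the element of $E$ determined by $tw$ and moving along $\ker\ell_k$, we reach a unit vector $x$ with $\ell_i(x)=tw_i$ for all $i\in\s$. By Lemma~\ref{finite} there is a number $\mu(t)$ such that $\mu(t)\tilde w_i\in\partial N(tw_i)$ for all $i\in\s$. Thus $\frac d{dt}N(tw_i)=\mu(t)P_{ii}$ almost everywhere. It follows that $N(tw_i)/P_{ii}$ does not depend on $i\in\s$ for $0\le t\le1$. Summing over $\s$ identifies the common value as $\rho_N(tw)$.

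\emph{Step 5. Sufficiency.}

It is enough to show that $\rho_N(Qx)\le\rho_N(x)$ whenever $\rho_N(x)<1$. We may assume that $x$ is supported in one set $\s$ and that $y=Qx\ne0$. We claim that for almost every $s\in(0,1)$ with $\rho_N(sy)<1$ there is a sequence $g$ with
\begin{equation}\label{g}
g_i\in\partial N(sy_i)\ \text{ for }i\in\s,\qquad\sum_\s g_i(x_i-y_i)=0.
\end{equation}

In case (A), write $Q_{ij}=w_i\tilde w_j$, $y=tw$ and $\psi(\tau)=\rho_N(\tau w)$. Then $|st|<1$. Differentiating the identity in (A) shows that $g=\psi'(st)\tilde w$ works whenever $\psi'(st)$ exists.

In case (B), $Q_\s$ is an orthogonal projection in $\ell_2(\s)$. So $y_i^2\le P_{ii}\|y\|_2^2\le\vartheta_M\|y\|_2^2$. With $T$ and $c$ as in Step 3, a multiple of $y$ with supremum norm $T$ therefore has modular at least one. Hence $\|sy\|_\infty<T$, and $g=csy$ works.

By \eqref{g} and convexity,
$$\rho_N(x)\ge\rho_N(sy)+(1-s)\sum_\s g_iy_i\ge\rho_N(sy).$$
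If $\rho_N(y)\ge1$, then in both cases $\rho_N(s_0y)=1$ for some $s_0\le1$. Letting $s\uparrow s_0$ would give $\rho_N(x)\ge1$. So $\rho_N(y)<1$, and letting $s\uparrow1$ finishes the proof.
\end{proof}

Condition (A) is an exact form of the necessary conditions on the spanning vectors found in \cite[Theorem~6.1]{complex} and \cite[Theorem~4.3]{R}.

\begin{cor}\label{iff}
For the real space $h_M$ with either norm, the following are equivalent:
\begin{itemize}
\item[(1)] $M$ is not quadratic near zero;
\item[(2)] every contractive projection of rank at least four is averaging;
\item[(3)] every 1-complemented subspace of dimension at least four is spanned by disjoint vectors.
\end{itemize}
\end{cor}

\begin{proof}
Under (1) only type (A) occurs, which gives (2). Clearly (2) implies (3). If (1) fails, we argue as in \cite{real}. Take the vectors of $\R^5$ whose coordinates add up to zero, and repeat each coordinate $n$ times. The resulting four-dimensional space is not spanned by disjoint vectors. The orthogonal projection onto it has $P_{ii}\le4/(5n)$, so it is of type (B) for large $n$.
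\end{proof}

Next we turn to a condition which works in every rank.

\begin{theorem}\label{slope}
Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $\ld(\gamma)>\ld(0)$ for all $\gamma\in\G_M\setminus\{0\}$;
\item[(ii)] $\ud(\gamma)<\ud(0)$ for all $\gamma\in\G_M\setminus\{0\}$.
\end{itemize}
Then every contractive projection on the real space $h_M$, with either norm, is averaging.
\end{theorem}

\begin{proof}
Under either condition $M$ is not quadratic near zero. By Corollary~\ref{iff} we may assume that the rank is two or three. Then each of $Y,Z$ is the dual of the other. The facts used below are unchanged if $(Y,p_i,M)$ and $(Z,q_i,M^*)$ are interchanged. This interchanges the two norms, and also (i) and (ii). So we assume (i) and put $c=\ld(0)<\infty$. Note that $\G_M$ contains no horizontal segment.

Call $(y,z)\in Y\times Z$ a \emph{normal pair} if $z$ norms $y$, $(y_i,z_i)\in\G_M$ for all $i$, and $\|y\|=1$ in the Luxemburg case, $\|z\|=1$ in the Orlicz case. These pairs form a compact set, since a bound on one coordinate of a point of $\G_M$ bounds the other. By Lemma~\ref{norming}, each ray in $Y$ contains the first term $y$ of a normal pair. This $y$ is unique. Indeed, in the Orlicz case, normal pairs $(y,z)$ and $(\kappa y,z')$ with $\kappa>1$ would give $z'(y)>z(y)=\|y\|$. By compactness, $y$ depends continuously on the ray.

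Fix $j$ with $P_{jj}>0$, and let $u$ be the first term of a normal pair with $u_j=0$. For $t>0$ choose normal pairs $(y^t,z^t)$ with $y^t=\kappa_t(u+tp_j)$. Then $\kappa_t$ is continuous and $\kappa_t\to1$ as $t\to0$. So $y^t_j=\kappa_ttP_{jj}$ takes all small positive values. By monotonicity, $c$ is the lower limit of $M'(a)/a$ as $a\to0$ through points where $M'$ exists. We can therefore let $t\to0$ along a sequence such that $z_j^t/y_j^t\to c$ and $z^t\to z$. Then $(u,z)$ is a normal pair and $z_j=0$.

Put $\Delta y=y^t-u$ and $\Delta z=z^t-z$. Then
\begin{equation}\label{energy}
\sum_k\Delta y_k\,\Delta z_k=(\kappa_t-1)\,\Delta z(u)+\kappa_tt\,z_j^t=(cP_{jj}+o(1))\,t^2 .
\end{equation}
To justify the last equality, note that $z_j^t=O(t)$ and that both $\kappa_t-1$ and $\Delta z(u)$ tend to zero. It suffices to see that one of them is $O(t^2)$. In the Luxemburg case, using first $z$ and then $z^t$,
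$$1\le\|u+tp_j\|=1/\kappa_t\le1+tz_j^t/\|z^t\| .$$
In the Orlicz case $z^t(u+tp_j)\ge z(u+tp_j)=z(u)\ge z^t(u)$, so $-tz_j^t\le\Delta z(u)\le0$.

All terms of the sum in \eqref{energy} are nonnegative. Put $\gamma_k=(u_k,z_k)$. For each $k$ and each $d<\ld(\gamma_k)$, we eventually have $\Delta y_k\Delta z_k\ge d(\Delta y_k)^2$. Using one $k$ with $u_k\ne0$, we see that $(\kappa_t-1)/t$ is bounded. So along a subsequence $\Delta y/t\to h=p_j+\theta u$ for some $\theta\in\R$. By Fatou's lemma,
\begin{equation}\label{fatou}
\sum_{k:\,h_k\ne0}\ld(\gamma_k)\,h_k^2\le cP_{jj}.
\end{equation}

We claim that $h$ and $u$ are disjoint. If $c=0$, this follows at once from \eqref{fatou} and (i). Let $c>0$. Then $M(t)/t^2$ is bounded below near zero, so $Y\subset\ell_2$. Let $\Pi$ be the orthogonal projection onto $Y$. By \eqref{fatou} and (i), $\|h\|_2^2\le P_{jj}$, with strict inequality unless $h$ and $u$ are disjoint. Also
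$$P_{jj}^2=h_j^2=\langle h,\Pi e_j\rangle^2\le\|h\|_2^2\,\Pi_{jj}.$$
So $P_{jj}\le\Pi_{jj}$, again strictly unless $h$ and $u$ are disjoint. The inequality $P_{jj}\le\Pi_{jj}$ holds for every $j$, and $\sum_jP_{jj}=\dim Y=\sum_j\Pi_{jj}$. Hence it is never strict, and the claim follows.

Since $z$ has the same support as $u$, we get $0=z(h)=\theta z(u)$. So $h=p_j$. Thus $p_j$ is disjoint from every $u\in Y$ with $u_j=0$. If $\{i,j\}$ is independent, there is such a $u$ with $u_i\ne0$, and so $P_{ij}=0$. Now apply \eqref{crit}.
\end{proof}

\begin{cor}\label{twice}
Let $M$ be twice differentiable on $(0,\infty)$. Every contractive projection on the real space $h_M$, with either norm, is averaging in each of the following cases:
\begin{itemize}
\item[(a)] $M''(0)=\lim_{t\to0}M'(t)/t$ exists in $[0,\infty]$, and $M''(t)\ne M''(0)$ for all $t>0$;
\item[(b)] $M''>0$ on $(0,\infty)$, and $M$ is not equivalent to $t^2$ at zero.
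\end{itemize}
\end{cor}

\begin{proof}
At $(t,M'(t))$, $t>0$, both $\ld$ and $\ud$ equal $M''(t)$. In case (a), by Darboux's theorem, $M''$ stays on one side of $M''(0)$. In case (b), $\ld(0)=0$ or $\ud(0)=\infty$. So Theorem~\ref{slope} applies.
\end{proof}

The hypotheses of Theorem~\ref{old} and of its dual all imply (a). Case (a) also covers functions such as $\cosh t-1$, $e^{|t|}-|t|-1$ and $t^2+t^4$.

In complex spaces no restriction on the rank is needed. The first half of the following proof is the hermitian operator technique of \cite{KW,complex}.

\begin{theorem}\label{cx}
If $M$ is not quadratic near zero, then every contractive projection on the complex space $h_M$, with either norm, is averaging.
\end{theorem}

\begin{proof}
We use the bilinear pairing. If $f$ norms $x$, then $f_ix_i\ge0$ for all $i$, and Lemma~\ref{norming} applies to $|x|$ and $|f|$. Lemma~\ref{indep} and \eqref{crit} keep their proofs. Suppose that $\{1,2\}$ is independent and $P_{12}\ne0$. On $V=\Span\{p_1,p_2\}$ define $S_ky=y_kp_k$ for $k=1,2$.

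The operator $I+(e^{i\theta}-1)S_k$ multiplies one coordinate by $e^{i\theta}$ and then applies $P$, so it is a contraction. Hence
$$e^{i\theta S_k}=\lim_n\big(I+(e^{i\theta/n}-1)S_k\big)^n$$
is a contraction for every real $\theta$, and thus an isometry of $V$. The isometry group of $V$ is compact, so it preserves an inner product $(\cdot|\cdot)$. Each $S_k$ is then self-adjoint, which means that $(y|p_k)=c_ky_k$ with $c_k>0$. The vectors $p_1,p_2$ are neither proportional nor orthogonal. So the groups $e^{i\theta S_k}$ act on the sphere of complex lines in $V$ as the rotations about two distinct axes. Together they act transitively. We may therefore assume that $\|y\|^2=(y|y)$ on $V$.

If $y\in V$ and $z\in Z$ satisfy $\|y\|=\|z\|=z(y)=1$, then $z_k=(p_k|y)=c_k\bar y_k$. Put $s_k=|y_k|$, $d_k=c_k$ in the Luxemburg case, and $s_k=|z_k|$, $d_k=1/c_k$ in the Orlicz case. By Lemma~\ref{norming} there is $\la>0$ with $\la d_ks_k\in\partial N(s_k)$ for $k=1,2$. Hence
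$$\frac{N'(s_1)}{d_1s_1}=\frac{N'(s_2)}{d_2s_2}$$
whenever both sides are defined.

On the sphere of lines, $s_k^2$ is an affine function of the height along the $k$-th axis. So $(s_1^2,s_2^2)$ fills a nondegenerate solid ellipse, whose projection to the first coordinate is an interval $[0,a^2]$. Every point of $(0,a)$ thus lies in the first side of an open rectangle of attainable pairs $(s_1,s_2)$. On that side $N'(s)/s$ is almost everywhere constant. By connectedness it is almost everywhere constant on $(0,a)$. So $\vartheta_M=\vartheta_N>0$, a contradiction.
\end{proof}

\section{Ranks two and three}

Let $H_n=\{x\in\R^n:\sum x_i=0\}$, regarded as a space of sequences, and let $R_n$ be the orthogonal projection onto $H_n$. For $n\ge3$ this space is not spanned by disjoint vectors, since $n-1$ disjoint nonzero vectors of $H_n$ would occupy at least $2n-2$ coordinates.

\begin{lem}\label{test}
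Suppose that for each $y\in H_n$ with $\rho_M(y)=1$ there is $g\in H_n$ with $g_i\in\partial M(y_i)$ for all $i$. Then $R_n$ is contractive on $\ell_M$ with the Luxemburg norm, and on $h_{M^*}$ with the Orlicz norm.
\end{lem}

\begin{proof}
If $y=R_nx$ has norm one, then $\rho_M(x)\ge\rho_M(y)+\sum g_i(x_i-y_i)=1$. So $\|x\|_M\ge1$. The second assertion follows by duality.
\end{proof}

Each example below therefore has a counterpart for the Orlicz norm. Example (b) was suggested by Lie's theorem, which relates double translation surfaces to Abel's theorem for plane quartics (see \cite{Little}), but our verification is direct.

\begin{theorem}\label{ex}
Consider real spaces with the Luxemburg norm.
\begin{itemize}
\item[(a)] The polynomial $M(t)=\frac{16}{939}(38t^2+9t^4-16t^6+8t^8)$ is an Orlicz function with $M''>0$. The projection $R_3$ is contractive on $\ell_M$, and its range is isometric to $\ell_2^2$.
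\item[(b)] There is a $C^\infty$ Orlicz function $M$ with $M''>0$, not quadratic near zero, such that $R_4$ is contractive on $\ell_M$.
\item[(c)] Every Orlicz function $M$ coincides near zero with an Orlicz function $\widetilde M$ such that $R_3$ is contractive on $\ell_{\widetilde M}$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $\tau(t)=4t^3-3t$. Then $M'(t)=\frac{64}{939}\,t\,(19+\tau(t)^2)$. We have $|\tau|\le1$ and $|\tau'|\le9$ on $[-1,1]$, and $t\tau\tau'\ge0$ outside this interval. Hence $M''>0$.

The points $y(\theta)=(\cos(\theta+2\pi k/3))_{k=1}^3$ form a Euclidean circle in $H_3$, and $\tau(y_k)=\cos3\theta$ for each $k$. So $g=(M'(y_k))_k$ is a multiple of $y$. Thus $g\in H_3$, and $g$ is orthogonal to $y'(\theta)$. It follows that $\rho_M$ is constant on the circle, with value $M(1)+2M(1/2)=1$. So this circle is the unit sphere of $H_3$, and Lemma~\ref{test} applies.

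(b) Let $M$ be the even solution of
$$M''=\cosh(4M-1),\qquad M(0)=M'(0)=0 .$$
Integration gives $2(M')^2=\sinh(4M-1)+\sinh1$. In particular the solution exists until it reaches the value $2$. Beyond that point, continue it as an even $C^\infty$ function with $M''\ge1$. It is not quadratic near zero.

Let $x_1=s+t$ and $x_2=s-t$ satisfy $M(x_1),M(x_2)\le1$. Put $\mu_k=4M(x_k)-1$, $v_k=M'(x_k)$ and $\mu=(\mu_1+\mu_2)/2$. Since $\partial_t\mu=2(v_1-v_2)$, we obtain
\begin{align*}
\cosh^2\mu\;\partial_t\frac{v_1+v_2}{\cosh\mu}
&=(\cosh\mu_1-\cosh\mu_2)\cosh\mu-2(v_1^2-v_2^2)\sinh\mu\\
&=(\cosh\mu_1-\cosh\mu_2)\cosh\mu-(\sinh\mu_1-\sinh\mu_2)\sinh\mu\\
&=\cosh(\mu_1-\mu)-\cosh(\mu_2-\mu)=0 .
\end{align*}
Comparing with $t=0$ gives the addition formula
$$M'(x_1)+M'(x_2)=G(x_1+x_2)\,\cosh\big(2M(x_1)+2M(x_2)-1\big),$$
where $G(2s)=2M'(s)/\cosh(4M(s)-1)$ is odd. Let $y\in H_4$ and $\rho_M(y)=1$. Apply the formula to $(y_1,y_2)$ and to $(y_3,y_4)$. The two arguments of $G$ are opposite, and so are the two arguments of $\cosh$. Hence $\sum M'(y_i)=0$, and Lemma~\ref{test} applies.

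(c) Let $\al,\be$ parametrize $\G_M$. Fix $r_0>0$ and put $a=\al(r_0)$, $b=\be(r_0)$. For $0\le r\le r_0$ define
$$v(r)=\frac{3a}2+\frac{M(a)-M(\al(r))}{2b},\qquad
\gamma_\pm(r)=\Big(v(r)\pm\frac{\al(r)}2,\ \frac{3b\pm\be(r)}2\Big).$$
Almost everywhere $v'=-\be\al'/(2b)$, so $|v'|\le\al'/2$. Hence both coordinates of $\gamma_+$ are nondecreasing, and both coordinates of $\gamma_-$ are nonincreasing. Also $\gamma_-(r_0)=(a,b)$ and $\gamma_-(0)=\gamma_+(0)$. Follow $\G_M$ from $0$ to $(a,b)$, then $\gamma_-$ backwards, then $\gamma_+$, and then a half-line of slope one. This monotone curve is the positive half of $\G_{\widetilde M}$ for an Orlicz function $\widetilde M$ equal to $M$ on $[0,a]$.

The vectors
$$y=\Big(\al,\ v-\frac\al2,\ -v-\frac\al2\Big),\qquad
g=\Big(\be,\ \frac{3b-\be}2,\ -\frac{3b+\be}2\Big)$$
lie in $H_3$, and $g_i\in\partial\widetilde M(y_i)$. Almost everywhere,
$$\frac d{dr}\rho_{\widetilde M}(y)=g\cdot y'=\tfrac32\be\al'+3bv'=0 .$$
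So $\rho_{\widetilde M}(y(r))$ has the constant value
$$2\widetilde M(v(0))=2M(a)+\frac1{2b}\int_0^a(3b-M'(t))(b+M'(t))\,dt .$$
This value is continuous in $r_0$. It tends to $0$ as $r_0\to0$ and to $\infty$ as $r_0\to\infty$. Choose $r_0$ so that it equals $1$. The arc $y(r)$ joins the rays through $(0,1,-1)$ and $(1,1,-2)$. Its images under permutations and under $y\mapsto-y$ therefore cover the unit sphere of $H_3$. Apply Lemma~\ref{test}.
\end{proof}

By (c), no condition on $M$ near zero alone can exclude exceptional projections of rank two. Rank three is far more rigid, at least for smooth functions.

\begin{prop}\label{three}
Let $M\in C^4(\R)$ be an Orlicz function with $M''>0$ on $\R$ which is not quadratic near zero. Suppose that the real space $\ell_M$ with the Luxemburg norm has a contractive projection of rank three which is not averaging. Then there are $n\in\N$, $A>0$ and a real or purely imaginary $k\ne0$ such that
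$$M''(t)=A\cosh\big(k(4nM(t)-1)\big)\qquad\text{whenever }M(t)\le\frac1{2n}.$$
Up to signs and order of coordinates, the range of the projection arises from $H_4$ by repeating each coordinate $n$ times.
\end{prop}

\begin{proof}
Write $m=M'$, acting coordinatewise. The unit sphere $S$ of $Y$ is a smooth surface of positive curvature. Its tangent plane at $y$ is $T_y=Y\cap\ker m(y)$. By Lemma~\ref{norming}, $m(y)\in Z$ for $y\in S$. Differentiating, we get $m'(y)h\in Z$ for $h\in T_y$.

Given $i,j$, choose $y\in S$ with $y_i=y_j=0$. Then $p_i,p_j\in T_y$. So the sum $\sum_lm'(y_l)P_{li}P_{lj}$ equals both $m'(0)P_{ji}$ and $m'(0)P_{ij}$. Thus $P$ is symmetric and $Z=Y$.

For an independent pair $\{i,j\}$, the points $(y_i,y_j)$, $y\in S$, cover a neighborhood of $0$. So a relation $y_l=ay_i+by_j$ on $Y$ gives $m(as+bt)=am(s)+bm(t)$ near $0$. If $ab\ne0$, differentiation makes $m'$ constant near zero. If $b=0$ and $|a|\notin\{0,1\}$, iteration of $m'(as)=m'(s)$ does the same. Hence parallel coordinates agree up to sign, and any three pairwise nonparallel indices are independent. As $P$ is symmetric and not averaging, there are at least four classes.

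Suppose that $1,\dots,5$ are pairwise nonparallel, and let $Y'\subset\R^5$ be the restriction of $Y$ to these coordinates. For a plane $H\subset Y$, consider the linear conditions on $w\in\R^5$ that $(w_ih_i)_{i\le5}\in Y'$ for all $h\in H$. Let $H$ be spanned by a vector vanishing at $1,2$ and a vector vanishing at $3,4$. Then the conditions force $w_3=w_4=w_5$ and $w_1=w_2=w_5$. Since the rank of this system is given by minors, the only solutions are constants for all $H$ in a dense open set of planes. The map $y\mapsto T_y$ is open, so $m'(y_1)=m'(y_2)$ on a dense subset of $S$. Again $m'$ would be constant near zero.

So there are exactly four classes, of sizes $n_1,\dots,n_4$. After changing signs, let $x_i$ be the common coordinate on the $i$-th class, and put $v_i=m(x_i)$. There are $\xi_i>0$ such that on $S$
$$\sum\xi_ix_i=0,\qquad\sum\xi_iv_i=0,\qquad\sum n_iM(x_i)=1 .$$
The differentials of these three sums vanish on a plane in $\R^4$, and the first and third are independent. Put $\psi=m'\circ m^{-1}$, an even $C^2$ function which is not constant near zero. We obtain $C^1$ functions $a,b$ on $S$ with
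$$\psi(v_i)=a+b\,c_iv_i,\qquad c_i=n_i/\xi_i .$$
At points with $c_1v_1=c_2v_2$ this gives $\psi(v_1)=\psi(c_1v_1/c_2)$ for all small $v_1$. By iteration, $c_1=c_2$. The same holds for every pair, so we may take $\xi_i=n_i$ and $c_i=1$.

Near a point with $x_1=x_2=0$, the functions $v_1,v_2$ are local coordinates on $S$, and $v_3,v_4\ne v_1$. Choose there a point with $v_1=v_2$ and $\psi''(v_1)\ne0$. As $b$ is the divided difference of $\psi$ at $v_1,v_2$, at this point $b=\psi'(v_1)$ and $db=\frac12\psi''(v_1)(dv_1+dv_2)\ne0$. Differentiating $\psi(v_i)=a+bv_i$ and subtracting the case $i=1$ gives
$$(\psi'(v_i)-b)\,dv_i=(v_i-v_1)\,db .$$
So $dv_3$ and $dv_4$ are multiples of $dv_1+dv_2$. Now $\sum n_i\,dv_i=0$ yields $n_1=n_2$. Hence all $n_i$ have a common value $n$, and $Y$ is as described.

For $t>0$ write $M''=\phi(M)$ and $(M')^2=g(M)$, so that $g'=2\phi$ and $M^{(4)}=\phi''g+\phi\phi'$. Put $K(s,t)=\frac12(M(s+t)+M(s-t))$. By Taylor's formula, locally uniformly in $t>0$,
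$$\partial_sK=s\,\phi(K)+\frac{s^3}6(\phi''g-2\phi\phi')(K)+o(s^3).$$
Let $\mu,\mu^*>0$ with $\mu+\mu^*=1/(2n)$. For small $s$ choose $t,t^*>0$ with $K(s,t)=\mu$ and $K(s,t^*)=\mu^*$. Then $(s+t,s-t,-s-t^*,-s+t^*)$ represents a point of $S$. So $\partial_sK(s,t)=\partial_sK(s,t^*)$.

The terms of order $s$ give $\phi(\mu)=\phi(\mu^*)$. The terms of order $s^3$ then give $\phi''G=4\phi\phi'$, where $G(\mu)=g(\mu)-g(\mu^*)$. Since $G'=4\phi$, the ratio $\phi'/G$ is constant for $\mu>1/(4n)$. So $\phi''$ is a constant multiple of $\phi$ there. Together with the symmetry of $\phi$ about $1/(4n)$, this gives $\phi(\mu)=A\cosh(k(4n\mu-1))$. Here $k\ne0$ because $M$ is not quadratic near zero.
\end{proof}

\begin{rem}
The assumption that $M$ vanishes only at $0$ is needed. If $M=0$ on an interval $[0,a]$, then for small $\e>0$ the projection $x\mapsto(\e(x_2+x_3),x_2,x_3,\dots)$ is contractive for the Luxemburg norm, and it is not averaging.

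Our description is complete in ranks four and higher, but not below. We do not know the exceptional functions of rank three outside the smooth class of Proposition~\ref{three}. In rank two we have the sufficient condition of Theorem~\ref{slope}, but no characterization. By Theorem~\ref{ex}(c), any characterization must involve the behavior of $M$ away from zero.
\end{rem}

\end{document}
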